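\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\rd}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\TV}[1]{\|#1\|}
\newcommand{\narrowcv}{\overset{\ast}{\rightharpoonup}}
\newcommand{\bO}{{\bar\Omega}}
\newcommand{\QO}{{Q_{\bar\Omega}}}
\newcommand{\QG}{{Q_{\Gamma}}}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\renewcommand{\k}{\kappa}
\renewcommand{\o}{\omega}
\renewcommand{\O}{\Omega}
\renewcommand{\H}{\mathcal H}
\renewcommand{\P}{\mathcal P}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\CE}{\mathcal{CE}}
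\DeclareMathOperator{\dive}{div}

\numberwithin{equation}{section}

\begin{document}
\title{A short proof of duality and of the toll limits\\ for bulk/interface optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Monsaingeon's duality and existence theorem for optimal transport between a domain and its boundary with a toll on the flux.
One hyperplane separation produces the optimal density, and the Riesz theorem in $L^2$ produces its velocity.
The estimate that keeps the distance finite also gives the small toll limit with a sharp constant, and the large toll limit follows by compactness.
\end{abstract}

\tableofcontents

\section{Introduction}

In the formulation of Benamou and Brenier \cite{BB}, the quadratic Wasserstein distance between two measures on a smooth bounded domain $\bO\subset\R^d$ is a least kinetic energy,
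\begin{equation}
\label{eq:BB}
\W_\bO^2(\varrho_0,\varrho_1)=\inf_{\varrho,H}\left\{\iint_{[0,1]\times\bO}\frac{|H|^2}{2\varrho}
\quad\mbox{s.t.}\quad \partial_t\varrho+\dive H=0,\quad H\cdot n=0\mbox{ on }\partial\O\right\}.
\end{equation}
Monsaingeon \cite{M} adds to the ``city'' $\bO$ a ``ring road'' $\G=\partial\O$.
A state is then a pair $\rho=(\o,\g)$ of measures on $\bO$ and $\G$ with total mass one, and passing from one to the other is subject to a toll $\k>0$.
Informally,
\begin{multline*}
\W_\k^2(\rho_0,\rho_1)=\inf\Bigg\{\iint_{[0,1]\times\bO}\frac{|F|^2}{2\o}+\iint_{[0,1]\times\G}\frac{|G|^2+\k^2f^2}{2\g}
\\
\mbox{s.t.}\quad \partial_t\o+\dive F=0\mbox{ in }\O,
\qquad F\cdot n=f\ \mbox{ and }\ \partial_t\g+\dive G=f\mbox{ on }\G\Bigg\}.
\end{multline*}
The main theorem on this problem \cite[Theorem 2]{M} says that the infimum is finite and attained, and that it equals a supremum over $\C^1$ subsolutions of the system
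\begin{equation}
\label{eq:HJ}
\partial_t\phi+\frac12|\nabla\phi|^2\le0\ \mbox{ in }\bO,
\qquad
\partial_t\psi+\frac12|\nabla\psi|^2+\frac{|\psi-\phi|^2}{2\k^2}\le0\ \mbox{ on }\G.
\end{equation}
Moreover $\W_\k^2$ interpolates between $\W_\bO^2(\o_0+\g_0,\o_1+\g_1)$ as $\k\to0$ and $\W^2_\bO(\o_0,\o_1)+\W^2_\G(\g_0,\g_1)$ as $\k\to+\infty$, with convergence of geodesics \cite[Theorems 6 and 7]{M}.
We reprove all of these statements, using only textbook functional analysis and no result of optimal transport.

\medskip
The original duality proof follows \cite{CPSV}.
It applies the Fenchel-Rockafellar theorem \cite{R67} with six measures as multipliers, one of them an auxiliary flux, and identifies the conjugate functional through Rockafellar's theorem on integral functionals of measures \cite{R71}.
Finiteness is obtained by concatenating Wasserstein and Fisher-Rao geodesics.
The small toll limit rests on an explicit computation of geodesics between point masses, on their superposition in a boundary layer, and on a description of the topology of $\W_\k$.
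The same duality scheme is used on networks in \cite{BHP}.
For a related bulk/curve model, minimizers are obtained in \cite{CKP} by the direct method instead of duality.
For a controlled unbalanced model, duality over smooth subsolutions is proved in \cite{WR} through a superposition principle and the smoothing of a value function.

\medskip
Our proof has two ingredients.
First, on the disjoint union of $\bO$ and $\G$ the system \eqref{eq:HJ} is one \emph{scalar} convex constraint $\partial_t\xi+\frac12|D\xi|^2\le0$, where the linear operator $D$ treats $(\psi-\phi)/\k$ as a normal derivative.
Only this constraint is dualized.
Its multiplier is the optimal density $\rho$, and the multiplier inequality says that the defect in the continuity equation is a bounded linear form of $D\xi\in L^2(\rho)$.
The vector representing this form contains $F,G,f$ and has the optimal energy, so there is no conjugate functional to identify.
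Second, we estimate subsolutions rather than construct paths of measures.
A one-line differential inequality at a fixed point of $\G$ gives both the finiteness of $\W_\k$ and the small toll limit.

The general devices involved are not new.
Mass appears as the multiplier of a pointwise gradient constraint in the work of Bouchitt\'e and Buttazzo \cite{BoBu}.
Duality over smooth subsolutions is classical in optimal control \cite{FV,V}, and Mather measures are obtained from convex sets defined by subsolutions in \cite{IS}.
Recovering a velocity by duality in $L^2(\rho)$ is the method of \cite{DG} and \cite[Theorem 8.3.1]{AGS}.
The quadratic time profile in Lemma~\ref{lem:sub} is the Fisher-Rao geodesic already used in \cite[Lemma 3.7]{M}.
Our contribution is their combination into a short proof.
As by-products we get a sharp bound for small tolls, and we cover disconnected boundaries, which are tacitly excluded at two places in \cite{M} (see Remark~\ref{rmk:connected}).

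\paragraph{Possible extensions}
The construction of the minimizer uses only that $D$ is linear and vanishes on the function $t$.
For instance, the weighted boundary energy $\delta^2|G|^2/2\g$ proposed in \cite{M} amounts to replacing $\nabla\psi$ by $\nabla\psi/\delta$ in $D$.
We do not address nonlinear mobilities such as those of \cite{CKP}.

\medskip
Section~\ref{sec:prelim} collects the notation and the two tools.
Duality and existence are proved in Section~\ref{sec:existence}, and the two limits in Section~\ref{sec:toll}.

\section{Notations and preliminaries}
\label{sec:prelim}

Let $\O\subset\R^d$ be a smooth bounded connected open set, with boundary $\G$ and outer unit normal $n$.
On $\G$, the symbol $\nabla$ is the tangential gradient and $w_\tau=w-(w\cdot n)n$ is the tangential part of $w\in\R^d$.
We use the following conventions.
\begin{itemize}
\item
$\M,\M^+,\P$ denote finite signed, nonnegative, and probability Borel measures.
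We write $\TV{\cdot}$ for the total variation and $\narrowcv$ for convergence against continuous functions.
\item
$X:=\bO\sqcup\G$ is the \emph{disjoint} union, and $Q:=[0,1]\times X=\QO\sqcup\QG$.
Both are compact.
A function on $Q$ is a pair $\xi=(\phi,\psi)$, a measure on $Q$ is a pair $\rho=(\o,\g)$, and $E:=\C^1(\QO)\times\C^1(\QG)$.
In a sum such as $\o+\g$, measures on $\G$ are extended by zero to $\bO$.
\item
The components of $X$ are finitely many compact connected manifolds.
We fix $L<\infty$ such that any two points of a component are joined in it by a piecewise $\C^1$ path of length at most $L$.
\item
Let $B(s,m):=|m|^2/2s$ if $s>0$, $B(0,0):=0$, and $B:=+\infty$ otherwise.
For a scalar measure $\sigma$ and a scalar or vector measure $m$, set
$$
\B(\sigma,m):=\int B\left(\frac{\rd\sigma}{\rd\lambda},\frac{\rd m}{\rd\lambda}\right)\rd\lambda,
\qquad |\sigma|+|m|\ll\lambda .
$$
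As $B$ is $1$-homogeneous and convex, $\B$ is independent of $\lambda$ and subadditive.
If $\B(\sigma,m)$ is finite then, $\lambda$-a.e., the first density is nonnegative and the second vanishes wherever the first does.
Hence $\sigma\geq0$ and $m\ll\sigma$, and we may take $\lambda=\sigma$.
Thus
\begin{equation}
\label{eq:B}
\B(\sigma,m)<\infty\iff \sigma\ge0\mbox{ and }m=w\sigma\mbox{ with }w\in L^2(\sigma),
\qquad
\B(\sigma,w\sigma)=\frac12\int|w|^2\rd\sigma .
\end{equation}
\end{itemize}

The first tool is the geometric Hahn-Banach theorem \cite[Lemma 1.3]{Br}, with $\C(Q)^*=\M(Q)$.

\begin{lem}
\label{lem:HB}
If $U\subset\C(Q)$ is nonempty, open and convex, and $0\notin U$, then there is $\rho\in\M(Q)$ such that $\int h\,\rd\rho>0$ for all $h\in U$.
\end{lem}

The second is a form of the Riesz representation theorem.

\begin{lem}
\label{lem:Riesz}
Let $V$ be a vector space, $Z$ a real Hilbert space, and $D:V\to Z$, $\Lambda:V\to\R$ linear maps.
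If $S\in\R$ and $\Lambda(\xi)\le S+\frac12\|D\xi\|^2$ for all $\xi\in V$, then there is $w\in Z$ with $\frac12\|w\|^2\le S$ and $\Lambda(\xi)=\langle w,D\xi\rangle$ for all $\xi\in V$.
\end{lem}
\begin{proof}
The polynomial $s\mapsto\frac12s^2\|D\xi\|^2-s\Lambda(\xi)+S$ is nonnegative on $\R$, so $S\geq0$ and $|\Lambda(\xi)|\le\sqrt{2S}\,\|D\xi\|$.
Hence $D\xi\mapsto\Lambda(\xi)$ is a well-defined linear form of norm at most $\sqrt{2S}$ on $D(V)$.
Extend it to the closure of $D(V)$ and represent it by a vector $w$.
\end{proof}

\section{Duality and existence of minimizers}
\label{sec:existence}

Fix $\k>0$ and two endpoints $\rho_i=(\o_i,\g_i)\in\P(X)$, $i=0,1$.
Their total densities are $\varrho_i:=\o_i+\g_i\in\P(\bO)$.
For $\xi\in E$ we put
$$
\ell(\xi):=\int_X\xi(1,\cdot)\,\rd\rho_1-\int_X\xi(0,\cdot)\,\rd\rho_0 .
$$

\subsection{Continuity equations and action}

\begin{defi}[\cite{M}]
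$\CE(\rho_0,\rho_1)$ is the set of tuples $\mu=(\o,F;\g,G,f)$ of finite measures, with $\o,F$ on $\QO$ and $\g,G,f$ on $\QG$, $F$ being $\R^d$-valued and $G$ tangent to $\G$, such that
\begin{equation}
\label{eq:CE}
\iint_\QO\big(\partial_t\phi\,\rd\o+\nabla\phi\cdot\rd F\big)
+\iint_\QG\big(\partial_t\psi\,\rd\g+\nabla\psi\cdot\rd G+(\psi-\phi)\,\rd f\big)=\ell(\xi)
\end{equation}
for all $\xi=(\phi,\psi)\in E$.
The action and the squared distance are
$$
\A_\k(\mu):=\B(\o,F)+\B(\g,G)+\k^2\B(\g,f),
\qquad
\W_\k^2(\rho_0,\rho_1):=\inf_{\mu\in\CE(\rho_0,\rho_1)}\A_\k(\mu).
$$
A minimizer is called a geodesic.
\end{defi}

The cases $\psi=0$ and $\phi=0$ of \eqref{eq:CE} are the two continuity equations of \cite{M}.
Since $G$ is tangential, the normal direction on $\G$ is free to carry the flux.
Define $D:E\to\C(Q;\R^d)$ and $\H:E\to\C(Q)$ by
$$
D\xi:=\begin{cases}\nabla\phi&\mbox{on }\QO,\\[2pt] \nabla\psi+\dfrac{\psi-\phi}{\k}\,n&\mbox{on }\QG,\end{cases}
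\qquad\qquad
\H(\xi):=\partial_t\xi+\frac12|D\xi|^2 .
$$
We call $\xi\in E$ a \emph{subsolution} if $\H(\xi)\le0$ on $Q$, which is exactly \eqref{eq:HJ}.

By \eqref{eq:B}, the tuples $\mu$ of finite action correspond to the pairs $\rho=(\o,\g)\in\M^+(Q)$, $w\in L^2(\rho;\R^d)$ through
\begin{equation}
\label{eq:dictionary}
F=w\,\o,\qquad G=w_\tau\,\g,\qquad f=\frac{w\cdot n}{\k}\,\g,
\qquad\mbox{and then}\qquad \A_\k(\mu)=\frac12\int_Q|w|^2\rd\rho .
\end{equation}
In these variables \eqref{eq:CE} reads
\begin{equation}
\label{eq:CEw}
\int_Q(\partial_t\xi+w\cdot D\xi)\,\rd\rho=\ell(\xi)\qquad\mbox{for all }\xi\in E.
\end{equation}
The function $t$, meaning $\phi=\psi=t$, satisfies $Dt=0$ and $\ell(t)=1$.
In particular \eqref{eq:CEw} forces $\rho\in\P(Q)$.

\subsection{Two estimates on subsolutions}

The following inequalities bound the cost of moving and the cost of crossing the toll.

\begin{lem}
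\label{lem:sub}
Let $\xi=(\phi,\psi)$ be a subsolution.
\begin{enumerate}[(i)]
\item
If $s<t$ and $x,y$ lie in the same component of $X$, then $\xi(t,y)-\xi(s,x)\le\dfrac{L^2}{2(t-s)}$.
\item
If $a,b>0$ and $a+b<1$, then
\begin{equation}
\label{eq:toll}
\ell(\xi)\le\int_\bO\phi(1-b,\cdot)\,\rd\varrho_1-\int_\bO\phi(a,\cdot)\,\rd\varrho_0
+2\k^2\left(\frac{\TV{\g_0}}a+\frac{\TV{\g_1}}b\right).
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $p:[s,t]\to X$ go from $x$ to $y$ with speed at most $L/(t-s)$.
Since $|\nabla\xi|\le|D\xi|$, the derivative of $\xi$ along $p$ is at most $-\frac12|\nabla\xi|^2+\nabla\xi\cdot\dot p\le\frac12|\dot p|^2$.
Integrate over $[s,t]$.

(ii) By \eqref{eq:HJ} we have $\partial_t\phi\le0$ and $\partial_t\psi\le-(\psi-\phi)^2/2\k^2$.
At a fixed $y\in\G$, for $\theta=\theta(t)\in[0,1]$ and $z:=\theta(\psi-\phi)$, this gives
$$
\frac{\rd}{\rd t}\Big[(1-\theta^2)\phi+\theta^2\psi\Big]\le2\dot\theta z-\frac{z^2}{2\k^2}\le2\k^2\dot\theta^2 .
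$$
Let $\theta$ go linearly from $1$ to $0$ on $[0,a]$, and from $0$ to $1$ on $[1-b,1]$.
We obtain
$$
\phi(a,y)-\psi(0,y)\le\frac{2\k^2}a,
\qquad
\psi(1,y)-\phi(1-b,y)\le\frac{2\k^2}b .
$$
Integrate these against $\g_0$ and $\g_1$, integrate $\phi(a,\cdot)\le\phi(0,\cdot)$ and $\phi(1,\cdot)\le\phi(1-b,\cdot)$ against $\o_0$ and $\o_1$, and add the four inequalities.
\end{proof}

\subsection{Existence}

We can now prove the main theorem.

\begin{theo}
\label{theo:main}
For all $\k>0$ and $\rho_0,\rho_1\in\P(X)$,
$$
\W_\k^2(\rho_0,\rho_1)=\sup\big\{\ell(\xi):\ \xi\in E,\ \H(\xi)\le0\big\}<+\infty,
$$
and the infimum defining $\W_\k^2(\rho_0,\rho_1)$ is attained.
\end{theo}

This is \cite[Theorem 2]{M}: the objective functional $\mathcal J^\k$ used there equals $\ell$ on subsolutions and, by continuity of $\H(\xi)$, equals $-\infty$ elsewhere.

\begin{proof}
Let $S$ be the supremum.
We have $S\ge\ell(0)=0$, and Lemma~\ref{lem:sub} with $a=b=\frac13$ gives $S\le\frac32L^2+12\k^2<\infty$.

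\smallskip\noindent\textbf{Step 1 (lower bound).}
If $(\rho,w)$ solves \eqref{eq:CEw} and $\xi$ is a subsolution, then
\begin{equation}
\label{eq:weak}
\ell(\xi)=\int_Q\Big(\H(\xi)+\frac12|w|^2-\frac12|w-D\xi|^2\Big)\rd\rho\le\frac12\int_Q|w|^2\rd\rho .
\end{equation}
Hence $S\le\W_\k^2(\rho_0,\rho_1)$.

\smallskip\noindent\textbf{Step 2 (the density).}
For any $\xi\in E$ and $c:=\max_Q\H(\xi)$, the function $\xi-ct$ is a subsolution.
Therefore $\ell(\xi)-\max_Q\H(\xi)\le S$.
This says that $0$ does not belong to
$$
U:=\big\{h\in\C(Q):\ h>\H(\xi)-\ell(\xi)+S\mbox{ on }Q\mbox{ for some }\xi\in E\big\}.
$$
The set $U$ is nonempty, it is open because $Q$ is compact, and it is convex because $\H$ is pointwise convex in $\xi$.
Lemma~\ref{lem:HB} gives a measure $\rho\neq0$ with $\int h\,\rd\rho>0$ on $U$.
Adding an arbitrarily large multiple of a nonnegative function to $h$ keeps it in $U$, so $\rho\ge0$, and we normalize $\rho\in\P(Q)$.
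Taking $h=\H(\xi)-\ell(\xi)+S+\eps$ and letting $\eps\downarrow0$, we find
\begin{equation}
\label{eq:multiplier}
\ell(\xi)-\int_Q\partial_t\xi\,\rd\rho\le S+\frac12\int_Q|D\xi|^2\rd\rho
\qquad\mbox{for all }\xi\in E.
\end{equation}

\smallskip\noindent\textbf{Step 3 (the velocity).}
The left-hand side of \eqref{eq:multiplier} is linear in $\xi$.
By Lemma~\ref{lem:Riesz} it equals $\int w\cdot D\xi\,\rd\rho$ for some $w\in L^2(\rho;\R^d)$ with $\frac12\int|w|^2\rd\rho\le S$.
This is \eqref{eq:CEw}, so \eqref{eq:dictionary} defines $\mu\in\CE(\rho_0,\rho_1)$ with $\A_\k(\mu)\le S$.
By Step 1, $\mu$ is a minimizer and $\W_\k^2(\rho_0,\rho_1)=S$.
\end{proof}

\begin{rmk}
Equality holds in \eqref{eq:weak} exactly when $\H(\xi)=0$ and $w=D\xi$ hold $\rho$-a.e., and $(\rho,w)$ is then a geodesic.
The condition $w=D\xi$ means $F=\o\nabla\phi$, $G=\g\nabla\psi$, $f=\g(\psi-\phi)/\k^2$, so this is the optimality criterion \cite[Theorem 3]{M}.
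\end{rmk}

\section{Varying the toll}
\label{sec:toll}

As in \cite{M}, the classical distances are taken in their dynamical form.
For $Y=\bO$ or $Y=\G$ and $\sigma_0,\sigma_1\in\M^+(Y)$, the quantity $\W_Y^2(\sigma_0,\sigma_1)\in[0,+\infty]$ is the infimum of $\B(\sigma,m)$ over measures on $[0,1]\times Y$, with $m$ tangential if $Y=\G$, such that
\begin{equation}
\label{eq:CEY}
\iint\big(\partial_t\zeta\,\rd\sigma+\nabla\zeta\cdot\rd m\big)=\int_Y\zeta(1,\cdot)\,\rd\sigma_1-\int_Y\zeta(0,\cdot)\,\rd\sigma_0
\qquad\mbox{for all }\zeta\in\C^1([0,1]\times Y).
\end{equation}
The endpoints being fixed, we abbreviate
$$
\W_\k:=\W_\k(\rho_0,\rho_1),\qquad
\W_0:=\W_\bO(\varrho_0,\varrho_1),\qquad
\W_\infty^2:=\W_\bO^2(\o_0,\o_1)+\W^2_\G(\g_0,\g_1).
$$
Since $\CE(\rho_0,\rho_1)$ does not depend on $\k$ and $\A_\k$ is nondecreasing in $\k$, so is $\W_\k$.
Both limits use the following compactness statement, a case of \cite[Theorem 5.4.4]{AGS} that we deduce from Lemma~\ref{lem:Riesz}.

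\begin{lem}
\label{lem:compact}
Let $\mu^\k=(\o^\k,F^\k;\g^\k,G^\k,f^\k)$ be geodesics along a sequence of tolls such that $\W_\k^2\to M<\infty$.
Then $\k\TV{f^\k}\le\sqrt2\,\W_\k$ and, along a subsequence,
$$
(\o^\k,F^\k,\g^\k,G^\k)\narrowcv(\o,F,\g,G)
\qquad\mbox{with $G$ tangential and}\qquad
\B(\o,F)+\B(\g,G)\le M .
$$
\end{lem}
\begin{proof}
Let $(\rho^\k,w^\k)$ correspond to $\mu^\k$ through \eqref{eq:dictionary}.
Since $\rho^\k\in\P(Q)$, the Cauchy-Schwarz inequality gives $\k\TV{f^\k}\le\TV{w^\k\rho^\k}\le\sqrt2\,\W_\k$.
Extract limits $\rho^\k\narrowcv\rho=(\o,\g)$ and $w^\k\rho^\k\narrowcv m$.
For $v\in\C(Q;\R^d)$, the inequality $v\cdot w^\k\le\frac12|w^\k|^2+\frac12|v|^2$ yields in the limit
$$
\int_Q v\cdot\rd m\le M+\frac12\int_Q|v|^2\rd\rho .
$$
Lemma~\ref{lem:Riesz}, for the natural map $\C(Q;\R^d)\to L^2(\rho;\R^d)$, gives $m=w\rho$ with $\frac12\int|w|^2\rd\rho\le M$.
As $n$ is continuous, $F:=w\o$ and $G:=w_\tau\g$ are the limits of $F^\k$ and $G^\k$.
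\end{proof}

\subsection{The large toll limit $\k\to+\infty$}

\begin{theo}
\label{theo:large}
As $\k\to+\infty$ we have $\W_\k\to\W_\infty$.
The limit is finite if and only if $\g_0$ and $\g_1$ give the same mass to each component of $\G$.
In that case any geodesics $\mu^\k$ satisfy $\TV{f^\k}\to0$ and, up to a subsequence, $(\o^\k,F^\k)$ and $(\g^\k,G^\k)$ converge narrowly to minimizers for $\W_\bO^2(\o_0,\o_1)$ and $\W_\G^2(\g_0,\g_1)$.
\end{theo}

For connected $\G$ the condition is $\TV{\o_0}=\TV{\o_1}$, and this is \cite[Theorem 6]{M}.

\begin{proof}
The pairs of competitors for $\W_\infty^2$ are exactly the elements of $\CE(\rho_0,\rho_1)$ with $f=0$.
Hence $M:=\lim\W_\k^2\le\W_\infty^2$, with equality if $M=+\infty$.
If $M<\infty$, Lemma~\ref{lem:compact} gives $\TV{f^\k}\to0$ and a limit point $(\o,F;\g,G,0)$, which still solves \eqref{eq:CE}.
Thus
$$
\W_\infty^2\le\B(\o,F)+\B(\g,G)\le M\le\W_\infty^2 ,
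$$
so $M=\W_\infty^2$ and both pairs are minimizers.

The mass condition is necessary for $\W_\infty<\infty$, as we see by testing \eqref{eq:CEY} with the indicator of a component of $\G$.
Conversely, it implies that $\rho_0$ and $\rho_1$ give the same mass to each component of $X$.
Replace $D$ by $\nabla$.
Lemma~\ref{lem:sub}(i) still holds, and it bounds $\ell$ by $L^2/2$ on subsolutions.
Steps 2 and 3 of the proof of Theorem~\ref{theo:main} then give $(\rho,w)$ of finite energy solving \eqref{eq:CEw} with $D=\nabla$.
So $(\o,w\o)$ and $(\g,w_\tau\g)$ solve \eqref{eq:CEY}, and $\W_\infty<\infty$.
\end{proof}

\begin{rmk}
\label{rmk:connected}
If $\G$ is disconnected, the condition $\TV{\o_0}=\TV{\o_1}$ is not enough.
Take $\rho_0=(0,\delta_x)$ and $\rho_1=(0,\delta_y)$ with $x,y$ in different components of $\G$.
Testing \eqref{eq:CE} with $\phi=0$ and $\psi$ the indicator of the component of $y$ gives $\TV{f^\k}\ge1$ for every $\k$.
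Connectedness of $\G$ is therefore implicit in the statement on geodesics in \cite[Theorem 6]{M}.
It is also used in the proof of \cite[Lemma 3.7]{M}, which moves all of $\g_0$ to one point along $\G$.
Theorems~\ref{theo:main} and~\ref{theo:small} do not need it.
\end{rmk}

\subsection{The small toll limit $\k\to0$}

\begin{theo}
\label{theo:small}
For every $\k>0$,
\begin{equation}
\label{eq:rate}
\W_0\le\W_\k\le\W_0+\sqrt2\,\k\left(\sqrt{\TV{\g_0}}+\sqrt{\TV{\g_1}}\right).
\end{equation}
In particular $\W_\k\to\W_0$ as $\k\to0$.
For any geodesics $\mu^\k$, the pairs $(\o^\k+\g^\k,F^\k+G^\k)$ converge narrowly, up to a subsequence, to a minimizer for $\W_\bO^2(\varrho_0,\varrho_1)$.
\end{theo}

This contains \cite[Theorem 7]{M}.

\begin{proof}
Let $\mu\in\CE(\rho_0,\rho_1)$.
Taking $\psi=\phi|_\QG$ in \eqref{eq:CE} shows that $(\o+\g,F+G)$ solves \eqref{eq:CEY} on $\bO$ with endpoints $\varrho_0,\varrho_1$.
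By subadditivity,
\begin{equation}
\label{eq:merge}
\W_0^2\le\B(\o+\g,F+G)\le\B(\o,F)+\B(\g,G).
\end{equation}
The right-hand side is at most $\A_\k(\mu)$, whence $\W_0\le\W_\k<\infty$.

For the upper bound, let $(\phi,\psi)$ be a subsolution and let $a,b,c>0$ with $a+b+c=1$.
The function $\zeta(t,x):=c\,\phi(a+ct,x)$ satisfies $\partial_t\zeta+\frac12|\nabla\zeta|^2\le0$.
For any competitor $(\sigma,w\sigma)$ of finite energy for $\W_0^2$, the left-hand side of \eqref{eq:CEY} is then at most $\frac12\iint|w|^2\rd\sigma$, as in \eqref{eq:weak}.
Hence
$$
\int_\bO\phi(1-b,\cdot)\,\rd\varrho_1-\int_\bO\phi(a,\cdot)\,\rd\varrho_0\le\frac{\W_0^2}c .
$$
Inserting this in \eqref{eq:toll} and applying Theorem~\ref{theo:main}, we get
$$
\W_\k^2\le\frac{2\k^2\TV{\g_0}}a+\frac{2\k^2\TV{\g_1}}b+\frac{\W_0^2}c .
$$
For $p,q,r\ge0$, the infimum of $p^2/a+q^2/b+r^2/c$ over such $a,b,c$ is $(p+q+r)^2$.
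This proves \eqref{eq:rate}.

Finally, apply Lemma~\ref{lem:compact} with $M=\W_0^2$.
The limit $(\o+\g,F+G)$ of $(\o^\k+\g^\k,F^\k+G^\k)$ still solves \eqref{eq:CEY}, so \eqref{eq:merge} holds for it.
The right-hand side of \eqref{eq:merge} is now at most $\W_0^2$, and the limit is a minimizer.
\end{proof}

\begin{rmk}
The constant $\sqrt2$ in \eqref{eq:rate} is sharp.
For $y\in\G$, $\rho_0=(\delta_y,0)$ and $\rho_1=(0,\delta_y)$ we have $\W_0=0$, while the subsolution $\phi=0$, $\psi=2\k^2/(t+\eps)$ gives $\W_\k^2\ge2\k^2/(1+\eps)$ for all $\eps>0$.
\end{rmk}

\end{document}
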